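# Instability of energy-subcritical defocusing waves on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every non-abelian Carnot group, the defocusing wave equation associated with a sub-Laplacian is shown to be unstable in the energy space, for the energy-critical power and for an interval of subcritical powers. On arbitrarily small balls, the flow is not uniformly continuous, and it is not Hölder continuous whatever loss of derivatives is allowed. On the Heisenberg groups, and on all groups of Heisenberg type, the interval is optimal.

## 1 Introduction

### 1.1 Semilinear waves and the critical exponent

The defocusing wave equation on $\mathbb R^Q$ is globally well-posed in the energy space for all powers $p\le (Q+2)/(Q-2)$, see [GV, Gri, SS]. On $\mathbb R^3$, for instance, the flow is Lipschitz near the origin for every $p\le5$. Strong instabilities appear for supercritical powers [Leb, CCT, IMM].

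Bahouri, Gérard and Xu [BGX] proved Strichartz estimates on the Heisenberg groups, and Bahouri and Gallagher [BG] studied semilinear wave equations there. The critical power is again $(Q+2)/(Q-2)$, where $Q$ is now the homogeneous dimension. However, the fixed point argument based on these estimates stops at the smaller power $(2Q-1)/(2Q-5)$. To our knowledge, it was not known whether the Euclidean theory extends to the remaining powers. We show that it does not, and that the same failure occurs on all non-abelian Carnot groups.

Let $G$ be a Carnot group with Lie algebra $\mathfrak g_1\oplus\mathfrak g_2\oplus\cdots$, where $\mathfrak g_2\ne0$. Its dimension is $d$, its homogeneous dimension is $Q\geq 4$, and its dilations are $\mathfrak d_N$. We fix an inner product on $\mathfrak g_1$ and set $L=-\sum X_j^2$, where $(X_j)$ is an orthonormal basis. For $1<p\le (Q+2)/(Q-2)$ we consider
$$\partial_t^2u+Lu+f(u)=0,\qquad f(u)=|u|^{p-1}u, \tag{1}$$
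with $u$ complex-valued. The energy is
$$E(u)=\int_G \frac12|\partial_tu|^2+\frac12\sum_j|X_ju|^2+\frac{|u|^{p+1}}{p+1}.$$
We write $u[t]=(u(t),\partial_tu(t))$, $\|g\|_{H^s}=\|(1+L)^{s/2}g\|_2$ and $\mathcal H^s=H^s\times H^{s-1}$.

**Definition 1.1.** A *weak solution* is a distributional solution of (1) on $t\geq0$ such that $t\mapsto u[t]$ is weakly continuous in $\mathcal H^1$ and $E(u(t))\le E(u(0))$ for all $t$. A *flow* is a map which assigns a weak solution to each Cauchy datum in $\mathcal H^1$.

Weak solutions exist for all data in $\mathcal H^1$, by the usual compactness argument.

### 1.2 Main result

For $\lambda\in\mathfrak g_2^*\setminus\{0\}$, set
$$\mathfrak r_\lambda=\{X\in\mathfrak g_1:\lambda([X,\mathfrak g_1])=0\},\qquad V_\lambda=\{\lambda'\in\mathfrak g_2^*:\lambda'([\mathfrak r_\lambda,\mathfrak g_1])=0\},$$
and define
$$\nu=\max_\lambda\big(\dim(\mathfrak g_1/\mathfrak r_\lambda)+\dim V_\lambda\big),\qquad p_*=\frac{Q+\nu}{Q+\nu-4},\qquad s_*=\frac{Q+\nu}4-\frac1{p-1}.$$
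Since $\lambda\in V_\lambda$, we have $\nu\ge3$, and hence $p_*<(Q+2)/(Q-2)$. Moreover $s_*>1$ if and only if $p>p_*$.

**Theorem 1.2.** *Let $p_*<p\le (Q+2)/(Q-2)$ and $1\le s<s_*$. There is $c>0$ such that the following holds for every $\delta\in(0,1]$.*

1. *There are times $t_j\to0^+$ and two sequences of Schwartz data of $\mathcal H^s$ norm at most $\delta$ such that all weak solutions $u_j,u_j'$ with these data satisfy*
$$\|u_j[0]-u_j'[0]\|_{\mathcal H^s}\to0,\qquad \|u_j[t_j]-u_j'[t_j]\|_{\mathcal H^s}\ge c\delta .$$
2. *For any $\gamma\ge1$ and $\alpha>0$, there are times and data of the same kind for which*
$$\frac{\|u_j[t_j]-u_j'[t_j]\|_{\mathcal H^{-\gamma}}}{\|u_j[0]-u_j'[0]\|_{\mathcal H^{\gamma}}^{\alpha}}\to+\infty .$$

*If $G$ is the three-dimensional Heisenberg group $\mathbb H^1$ and $p=3$, the data can be chosen real-valued.*

On groups of Heisenberg type, $\mathfrak r_\lambda=0$ for every $\lambda\neq0$, so $\nu=d$. The next proposition is a standard consequence of the known Strichartz estimates. We include it because it shows that the thresholds above are exact.

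**Proposition 1.3.** *Let $G$ be of Heisenberg type and $1<p\le p_*$. There is a flow which is Lipschitz from bounded sets of $\mathcal H^1$ to $C([0,T];\mathcal H^1)$, for every $T$. On $\mathbb H^1$ with $p=3$, equation (1) is locally well-posed in $\mathcal H^{5/4}$, with Lipschitz dependence on the data.*

**Corollary 1.4.** *Let $G$ be of Heisenberg type and $1<p\le (Q+2)/(Q-2)$. There is a flow which is uniformly continuous near the origin of $\mathcal H^1$, uniformly for small times, if and only if*
$$p\le\frac{Q+d}{Q+d-4}.$$

**Organization of the paper.** Section 2 gives examples, the mechanism and the related literature. Section 3 collects facts on the Landau Hamiltonian. We construct approximate solutions in Section 4 and compare them with weak solutions in Section 5. Theorem 1.2 is proved in Section 6, except for its last sentence, which is treated in Section 7. Section 8 proves Proposition 1.3, and the Appendix contains a linear weighted estimate.

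## 2 Comments on the main result

### 2.1 Examples and scope

1. On $\mathbb H^n$ we have $p_*=(2Q-1)/(2Q-5)$. Thus the range given by the estimates of [BGX] is optimal for uniform continuity. On $\mathbb H^1$, the unstable powers are $7/3<p\le3$.
2. The cubic equation on $\mathbb H^1$ is energy-critical. It is unstable in $\mathcal H^s$ for $1\le s<5/4$, and $5/4$ is optimal.
3. On the Engel group, $Q=7$ and $\nu=3$, so the theorem covers $5/3<p\le9/5$.
4. Many quasilinear flows fail to be uniformly continuous but remain Lipschitz in a weaker norm. Point 2 of the theorem excludes this here.
5. We do not disprove uniqueness, or continuity of the flow at a fixed datum. Outside the groups of Heisenberg type, we do not claim that $p_*$ is optimal.

### 2.2 The mechanism and earlier work

**The mechanism.** A wave with central frequency $\zeta>0$ in the lowest Landau level has time frequency $\sqrt\zeta$. A packet of such waves, of width $W$, remains coherent for a time $W^2$ and occupies a volume $W^{Q-\nu}$. If its amplitude is $A$, the nonlinearity acts in time $A^{1-p}$. Comparing these quantities after a dilation gives $p_*$ and $s_*$.

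Since $\sqrt\zeta$ is concave, the defocusing nonlinearity acts on the envelope as a *focusing* one. This produces the exponential instability behind Point 2. It is the same instability as that of Benjamin and Feir [BF] for deep water waves, which have the same dispersion relation.

**Earlier work.** Linear subelliptic waves carried by the ground state of a transverse operator appear in [BGX]. In [CL] they are shown, for the Martinet operator, to move at the derivative of the square root of the eigenvalue. This is the velocity $v$ of Lemma 3.1. For the Schrödinger equation on the Heisenberg group, which has no dispersion, an obstruction to smoothness of the flow was noticed in [BGT2]. The cubic lowest Landau level equation is studied in [GGT].

The phase decoherence used for Point 1 follows [BGT1, CCT]. Combining a linear instability with approximate solutions of high order is the method of [Gre, Leb]. Our expansion is of the type used in diffractive optics [JMR], and the comparison with weak solutions is a relative energy argument in the spirit of [Str].

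## 3 Some properties of the Landau Hamiltonian

Fix $\lambda$ realizing the maximum $\nu$, and write $\nu=2n+m$ with $m=\dim V_\lambda$. Choose the basis $(X_j)$ so that $X_1,\dots,X_{2n}$ span $\mathfrak r_\lambda^\perp$, and choose a basis $\lambda_1=\lambda,\dots,\lambda_m$ of $V_\lambda$.

We use graded exponential coordinates $(x,z,y)$. Here $x\in\mathbb R^{2n}$ corresponds to $X_1,\dots,X_{2n}$, the coordinate $z_l$ is given by $\lambda_l$, and the remaining coordinates $y_i$ have weights $\pi_i$. Thus
$$m+\sum\pi_i=Q-\nu.$$
By the definition of $V_\lambda$,
$$X_j=\partial_{x_j}+\sum_l(B^lx)_j\partial_{z_l}+\sum_iq_{ji}(x,z,y)\partial_{y_i}. \tag{2}$$
The $B^l$ are real skew-symmetric matrices, and $q_{ji}$ is a homogeneous polynomial of degree $\pi_i-1$. For $j>2n$, only the last sum is present.

The matrix $B=B^1$ is invertible, with eigenvalues $\pm i\omega_j/2$, $\omega_j>0$. Multiplying $\lambda$ by a constant, we assume $\sum\omega_j=1$. On $\mathbb R^{2n}$ we set
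$$P_j=\partial_{x_j}+i(Bx)_j,\qquad H=-\sum_jP_j^2 .$$
In suitable orthonormal complex coordinates $\zeta_1,\dots,\zeta_n$,
$$H=-\Delta+\tfrac14\sum\omega_j^2|\zeta_j|^2+i\sum\omega_j\partial_{\arg\zeta_j}.$$
The bottom of the spectrum is the isolated eigenvalue $1$. Its eigenspace is spanned by the functions $\zeta^I\varphi$, $I\in\mathbb N^n$, where $\varphi$ is a positive multiple of $\exp(-\sum\omega_j|\zeta_j|^2/4)$. Let $\Pi$ be the orthogonal projection onto this eigenspace, and let $\mathcal R=(H-1)^{-1}(1-\Pi)$.

The torus $\mathbb T^n$ acts by rotating the $\zeta_j$, and commutes with $\Pi$ and $\mathcal R$. In particular $\Pi f(\varphi)$ is a positive multiple of $\varphi$. We normalize $\varphi$ by
$$\Pi f(\varphi)=2\varphi. \tag{3}$$
Let $\mathcal P$ be the space of smooth functions which have finitely many Fourier modes for this action, and each of whose derivatives has polynomial growth.

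**Lemma 3.1.**

1. *We have $\Pi P_j\Pi=0$. There is $v\in\mathbb R^m$, with $v_1=1/2$, such that $\sum_j\Pi P_j(B^lx)_j\Pi=iv_l\Pi$ for all $l$.*
2. *If $K=-2i\sum_jP_j(Bx)_j-1$, then $\Pi\big(|Bx|^2-K\mathcal RK\big)\Pi=0$.*
3. *The operators $\varphi^{-1}\Pi\varphi$ and $\varphi^{-1}\mathcal R\varphi$ preserve $\mathcal P$. Each polynomial bound on the image is controlled linearly by finitely many such bounds on the argument.*

*Proof.* The $P_j$ are linear combinations of the creation and annihilation operators of $H$. Hence $\Pi P_j\Pi=0$, and $\Pi P_jP_i\Pi$ is a multiple of $\Pi$. The operators $\tilde P_i=\partial_{x_i}-i(Bx)_i$ commute with all the $P_j$, so $\Pi P_j\tilde P_i\Pi=0$. Since $2iBx=P-\tilde P$ and $B$ is invertible, $\Pi P_jx_i\Pi$ is a multiple of $\Pi$. Finally, $\sum_jP_j(B^lx)_j$ is skew-symmetric, so $v_l$ is real.

Let $\psi=\zeta^I\varphi$ and $\psi_\xi(x)=\psi(\sqrt{1+\xi}\,x)$. By scaling,
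$$(H-1+\xi K+\xi^2|Bx|^2)\psi_\xi=0.$$
Write $\psi_\xi=\psi+\xi\psi_1+\cdots$. The terms of order $\xi$ give $\Pi K\Pi=0$, which means $v_1=1/2$, and $(1-\Pi)\psi_1=-\mathcal RK\psi$. The terms of order $\xi^2$ give $\Pi(K\psi_1+|Bx|^2\psi)=0$. This proves Points 1 and 2.

For Point 3, let $w\in\mathcal P$ have a single Fourier mode. Then $\varphi^{-1}\Pi(\varphi w)$ is a multiple of one monomial, or zero. Set $\tilde w=\varphi^{-1}\mathcal R(\varphi w)$. On a fixed mode, $H$ is a harmonic oscillator plus a constant, so $\varphi\tilde w$ is a Schwartz function. Moreover $(\mathcal O-c)\tilde w=w_1$, where $c$ is a constant, $w_1=\varphi^{-1}(1-\Pi)(\varphi w)\in\mathcal P$, and $\mathcal O$ is the Ornstein–Uhlenbeck operator of the measure $\varphi^2dx$.

Differentiating gives $(\mathcal O+c_I-c)\partial^I\tilde w=\partial^Iw_1$, with $c_I\ge|I|\min\omega_j$. For large $|I|$, therefore,
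$$\partial^I\tilde w=\int_0^\infty e^{-t(c_I-c)}e^{-t\mathcal O}\partial^Iw_1\,dt .$$
By Mehler's formula, $e^{-t\mathcal O}$ preserves polynomial bounds uniformly in $t$. The lower derivatives are then bounded by Taylor's formula at $0$. ∎

## 4 Construction of the wave packets

### 4.1 The profile equation

Fix an integer $k\ge1$. For small $h>0$ and $\theta\in(0,1]$, set
$$b=h^k,\quad \kappa=b^2,\quad A=\kappa^{1/(p-1)},\quad \varepsilon=\theta hb,\quad \mu=\frac{p-1}2,\quad\beta=\sqrt{8\mu}.$$
We look for an approximate solution of the form
$$U=Ae^{i(z_1-t)}\Phi(\tau,\vartheta,x,Z,Y), \tag{4}$$
where $\Phi$ is $2\pi$-periodic in $\vartheta$ and
$$\tau=\kappa t,\qquad \vartheta=\beta b(z_1-t/2),\qquad Z=\varepsilon(z-vt),\qquad Y_i=\varepsilon^{\pi_i}y_i .$$

Let $D_l=\beta\delta_{l1}\partial_\vartheta+\theta h\partial_{Z_l}$. On profiles, $\partial_t$ acts as $-i-b\,v\cdot D+b^2\partial_\tau$. By homogeneity, $q_{ji}\partial_{y_i}$ acts as
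$$\varepsilon\, q_{ji}(\varepsilon x,\ \varepsilon Z+\theta^2h^2\tau v,\ Y)\,\partial_{Y_i}.$$
It follows from (2) that $X_j$ acts as
$$P_j+b\Big(\sum_l(B^lx)_jD_l+T_j\Big)+b^2h^2T_j',\qquad T_j=\theta h\sum_iq_{ji}(0,\theta^2h^2\tau v,Y)\partial_{Y_i}.$$
Here $T_j'$ has polynomial coefficients, and $P_j$ and $(B^lx)_j$ are zero for $j>2n$. Note that $T_j$ does not involve $x$. We obtain
$$\partial_t^2U+LU+f(U)=Ae^{i(z_1-t)}\Big[(H-1)\Phi+bM_1\Phi+b^2\big(M_2\Phi+f(\Phi)\big)\Big], \tag{5}$$
where
$$M_1=2\sum_l\Big(iv_l-\sum_jP_j(B^lx)_j\Big)D_l-2\sum_jP_jT_j,$$
and $M_2$ is a differential operator whose coefficients are polynomials in $(h,\theta,\tau,x,Z,Y)$. At $h=0$ these operators are
$$M_1^0=-i\beta K\partial_\vartheta,\qquad M_2^0=-2i\partial_\tau+\beta^2\big(\tfrac14-|Bx|^2\big)\partial_\vartheta^2 .$$
Lemma 3.1 gives the two identities on which the construction rests:
$$\Pi M_1\Pi=0,\qquad \Pi\big(M_2^0-M_1^0\mathcal RM_1^0\big)\Pi=\big(-2i\partial_\tau+2\mu\partial_\vartheta^2\big)\Pi. \tag{6}$$

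### 4.2 Solution to all orders

For $a_0\in[1/2,1]$, set
$$a=a_0e^{-|Z|^2-|Y|^2},\qquad\sigma=a^{p-1}\in(0,1],\qquad\Psi_0=a\,e^{-i\sigma\tau}\varphi(x).$$
By (3), $\Psi_0$ solves $2i\partial_\tau\Psi_0=2\mu\partial_\vartheta^2\Psi_0+\Pi f(\Psi_0)$. We shall perturb it using the solution $w^\sharp$ of
$$i\partial_\tau w=\mu\partial_\vartheta^2w+2\mu\sigma\operatorname{Re}w \tag{7}$$
with $w^\sharp|_{\tau=0}=(1-i)\cos\vartheta$. Direct substitution shows that
$$w^\sharp=(1-i)e^{\mu\tau}\cos\vartheta\quad\text{where }\sigma=1. \tag{8}$$

Let $\eta\geq0$ be a further parameter, and write $\Omega=2+\tau+|x|+|Z|+|Y|$. We denote by $\mathcal C$ the set of finite sums $\sum_{\ell\ge0}\eta^\ell w^{(\ell)}(\tau,\vartheta,x,Z,Y)$ such that:

- each $w^{(\ell)}$ is smooth for $\tau\ge0$ and has finitely many Fourier modes in $\vartheta$ and in the $\arg\zeta_j$;
- each derivative of $w^{(\ell)}$ is $O(e^{\ell\mu\tau}\Omega^C)$ for some $C$, uniformly in $\theta$ and $a_0$;
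- $w^{(0)}$ does not depend on $\vartheta$.

This is an algebra, stable under conjugation and differentiation. It contains the polynomials, $\sigma$, $\varphi^{p-1}$ and the logarithmic derivatives of $\Psi_0$. Together with Point 3 of Lemma 3.1, this shows that $H$, $\Pi$, $\mathcal R$, and the coefficients of the powers of $h$ in $M_1$ and $M_2$, all preserve $\Psi_0\mathcal C$.

**Proposition 4.1.** *There are $w_1,w_2,\ldots\in\mathcal C$, independent of $h$, with $w_1=w_1^{(0)}+\eta w^\sharp$, such that the following holds. For every integer $J\ge3$, the profile*
$$\Phi=\Psi_0\Big(1+\sum_{j=1}^Jh^jw_j\Big)$$
*makes the bracket in (5) equal to $O(h^J\Omega^{C_J}|\Psi_0|)$, uniformly for $\eta e^{\mu\tau}\le1$.*

*Proof.* We first work with formal power series in $h$ with coefficients in $\Psi_0\mathcal C$. For $\Phi=\Psi_0(1+w)$ we have $f(\Phi)=\sigma\varphi^{p-1}\Psi_0f(1+w)$. We replace $f(1+w)$ by its Taylor series in $(w,\bar w)$, which begins with $1+w+2\mu\operatorname{Re}w$.

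Write $\Phi=\Psi+b\,\Xi$ with $\Pi\Psi=\Psi$ and $\Pi\Xi=0$. Since $\Pi M_1\Pi=0$, the bracket in (5) vanishes if
$$\Xi=-\mathcal R\big(M_1\Phi+b(M_2\Phi+f(\Phi))\big),\qquad \Pi\big(M_1\Xi+M_2\Phi+f(\Phi)\big)=0. \tag{9}$$
Expand $\Psi=\sum h^j\Psi_j$ and $\Xi=\sum h^j\Xi_j$. At order $0$, the system is solved by the function $\Psi_0$ above and $\Xi_0=0$.

At order $j\ge1$, the first equation expresses $\Xi_j+\mathcal RM_1^0\Psi_j$ in terms of coefficients of lower index. Inserting this in the second equation and using (6), we get
$$2i\partial_\tau\Psi_j=2\mu\partial_\vartheta^2\Psi_j+\Pi\big(df(\Psi_0)\Psi_j\big)+F_j, \tag{10}$$
where $F_j=\Pi F_j\in\Psi_0\mathcal C$ is determined by coefficients of lower index.

Write $\Psi_j=\Psi_0\sum_Ig_I(\tau,\vartheta,Z,Y)\zeta^I$. For $I\ne0$, rotation invariance shows that $\Pi(\varphi^p\bar\zeta^I)=0$, and that $\Pi(\varphi^p\zeta^I)$ is a real multiple of $\varphi\zeta^I$. Hence (10) decouples. Up to a source in $\mathcal C$, the function $g_0$ solves (7), and for $I\ne0$,
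$$i\partial_\tau g_I=\mu\partial_\vartheta^2g_I+c_I\sigma g_I,\qquad c_I\in\mathbb R.$$

The last equation preserves the $L^2_\vartheta$ norm. Solutions of (7) satisfy
$$\frac{d}{d\tau}\|w\|_{L^2_\vartheta}^2\le4\mu\int|\operatorname{Re}w|\,|\operatorname{Im}w|\,d\vartheta\le2\mu\|w\|_{L^2_\vartheta}^2,$$
so they grow at most like $e^{\mu\tau}$. Those which are independent of $\vartheta$ have constant real part, so they grow at most linearly.

By Duhamel's formula, a source $O(e^{\ell\mu\tau}\Omega^C)$ with $\ell\ge1$ therefore gives a solution $O(e^{\ell\mu\tau}\Omega^{C+1})$. A source independent of $\vartheta$ and of polynomial size gives a solution of the same kind. Derivatives in $(Z,Y)$ are estimated by induction, since all derivatives of $\sigma$ are bounded. Derivatives in $\tau$ are given by the equation, and only finitely many Fourier modes occur. Thus (10) can be solved in $\Psi_0\mathcal C$ with the initial conditions
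$$\Psi_1|_{\tau=0}=\eta(1-i)\cos\vartheta\,\Psi_0|_{\tau=0},\qquad\Psi_j|_{\tau=0}=0\quad(j\ge2).$$
Since $F_1$ does not depend on $\eta$ and $\Xi_0=0$, the coefficient $w_1$ has the stated form.

Finally, we truncate the series at order $J$. As $J+1>p$, the Taylor remainder of order $J$ of $f(1+w)$ is $O(|w|^{J+1})$ for *all* $w\in\mathbb C$. This gives the required bound. ∎

### 4.3 Size of the packets

Set
$$\varsigma=A\,\varepsilon^{-(Q-\nu)/2}.$$
At a fixed time, $dx\,dz\,dy=\varepsilon^{-(Q-\nu)}dx\,dZ\,dY$. Hence the function (4) with profile $\Psi_0$ has $L^2(G)$ norm equal to a constant times $a_0\varsigma$.

Let $1\le\Lambda\le\log^2(1/h)$, $0\le\eta\le e^{-\mu\Lambda}$ and $0\le\tau\le\Lambda$. Any profile in $\Psi_0\mathcal C$ then gives a function which is $O(\varsigma\Lambda^C)$ in each Sobolev space. On such functions, $\partial_t$ acts as $-i+O(h)$ and $L$ acts as $H+O(h)$.

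Let $U$ be given by Proposition 4.1, and let $R=\partial_t^2U+LU+f(U)$. Put $\rho=(1+x_1^2+x_2^2)^{-1}$. For $h$ small enough, depending on $J$,
$$\|R\|_2\le\varsigma h^{J-1},\qquad |U|\le1,\qquad|U|^{p-1}\le C_0\kappa\rho,\qquad\|U[0]\|_{\mathcal H^s}\le C_0\varsigma. \tag{11}$$
The constant $C_0$ does not depend on $J$ or $\Lambda$, because all the corrections carry a positive power of $h$.

## 5 Comparison with weak solutions

**Lemma 5.1.** *Given $C_0$, there are $C,M>0$ with the following property. Let $0<\kappa\le1$, and let $U\in C^\infty([0,T];\mathcal S(G))$ satisfy $|U|\le1$ and $|U|^{p-1}\le C_0\kappa\rho$. Set $R=\partial_t^2U+LU+f(U)$, and assume that*
$$\mathfrak e:=C\kappa^{-1}e^{C\kappa T}\sup_{[0,T]}\|R\|_2\le\kappa^M .$$
*Then every weak solution with $u[0]=U[0]$ satisfies $\|\partial_t(u-U)\|_2\le\mathfrak e$ on $[0,T]$.*

*Proof.* Set $r=u-U$ and $\mathcal N=f(u)-f(U)-f(r)$, so that
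$$\partial_t^2r+Lr+f(r)=-R-\mathcal N,\qquad r[0]=0. \tag{12}$$

*Step 1: a pointwise bound.* We claim that
$$|\mathcal N|\lesssim|U|^{p-1}|r|+|r|^{Q/(Q-2)}. \tag{13}$$
This is clear where $|r|\le|U|$. Elsewhere $|\mathcal N|\lesssim|U||r|^{p-1}$, which is bounded by the first term if $p\le2$. If $p>2$, then $p-1\le Q/(Q-2)<p$ because $Q\ge4$. The second term then suffices, since $|U|\le\min(1,|r|)$.

*Step 2: the energy inequality.* Let $F(u)=|u|^{p+1}/(p+1)$. The difference $E(r)-E(u)$ consists of three parts: terms linear in $u$ tested against $U$, the quadratic energy of $U$, and $\int (F(r)-F(u))$.

Each part is absolutely continuous in time. For the first, we use (1). For the last, we use that
$$|f(r)-f(u)|\lesssim|U|(|u|+|U|)^{p-1}$$
is bounded in $L^2$, since $2(p-1)\le p+1$. The sum of the three derivatives is $-\operatorname{Re}\langle R+\mathcal N,\partial_tr\rangle$.

Set $g=\|R+\mathcal N\|_2$, a bounded function of time. Since $E(u(t))\le E(u(0))$, we get $E(r(t))\le\int_0^tg\sqrt{2E(r)}$. Therefore
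$$\sqrt{2E(r(t))}\le e(t):=\int_0^tg .$$

*Step 3: the bootstrap.* Let $[0,T_1]\subset[0,T]$ be the largest interval on which the continuous function $e$ is at most $\kappa^M$. By (13) and Sobolev's inequality,
$$g\lesssim\|R\|_2+\kappa\|\rho r\|_2+e^{Q/(Q-2)},\qquad\|f(r)\|_{H^{-1}}\lesssim\|r\|_{p+1}^p\lesssim e^{2p/(p+1)}.$$
Both exponents of $e$ exceed $1$. We choose $M$ so that these two powers are at most $\kappa e$ on $[0,T_1]$.

For $\Gamma\ge\kappa$, let $\|\cdot\|_\Gamma$ be the norm of $L^2([0,T_1],e^{-2\Gamma t}dt)$, with values in $\mathbb R$ or $L^2(G)$. Young's inequality gives $\Gamma\|e\|_\Gamma\le\|g\|_\Gamma$. Lemma A.1, applied to (12), gives
$$\Gamma\|\rho r\|_\Gamma\lesssim\|g\|_\Gamma+\kappa\|e\|_\Gamma\lesssim\|g\|_\Gamma .$$
Hence $\|g\|_\Gamma\lesssim\|R\|_\Gamma+(\kappa/\Gamma)\|g\|_\Gamma$.

Taking for $\Gamma$ a large fixed multiple of $\kappa$, we obtain $\|g\|_\Gamma\lesssim\kappa^{-1/2}\sup\|R\|_2$. By the Cauchy–Schwarz inequality, $e(t)\lesssim\kappa^{-1}e^{\Gamma t}\sup\|R\|_2$. If $C$ is large, this is at most $\mathfrak e/2$, so $T_1=T$. ∎

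## 6 Proof of Theorem 1.2

### 6.1 Choice of the parameters

Weak solutions are preserved by the scaling
$$u_N(t,\cdot)=N^{2/(p-1)}u(Nt,\mathfrak d_N\,\cdot).$$
Let $s_c=Q/2-2/(p-1)\le1$. For $N\ge1$ and $\gamma\ge1$,
$$\|u_N[0]\|_{\mathcal H^\gamma}\lesssim N^{\gamma-s_c}\|u[0]\|_{\mathcal H^\gamma}. \tag{14}$$
Let $\mathbf P=\mathbf 1_{[1/2,2]}(L)$. For any real $\gamma$,
$$\|\partial_tu_N(t/N)\|_{H^{\gamma-1}}\gtrsim N^{\gamma-s_c}\|\mathbf P\partial_tu(t)\|_2 . \tag{15}$$
Both inequalities also apply to differences of solutions.

We take $N=h^{-2k-1}$. When $\theta=1$, the quantity $N^{s-s_c}\varsigma$ is the power of $h$ with exponent
$$\frac{2k}{p-1}-\frac{(k+1)(Q-\nu)}2-(2k+1)(s-s_c)=2k(s_*-s)-\frac{Q-\nu}2-(s-s_c).$$
Since $s<s_*$, we can fix $k$ so that this exponent is positive. As $\varsigma\to\infty$ when $\theta\to0$, for each small $h$ there is $\theta\in(0,1]$ such that
$$N^{s-s_c}\varsigma=\delta. \tag{16}$$
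In particular $\varsigma\le1$. By (11) and (14), the rescaled data have $\mathcal H^s$ norm $O(\delta)$. The implied constant is removed at the end by decreasing $\delta$. The slow time $\tau=\Lambda$ corresponds after rescaling to the time $\Lambda/(\kappa N)=h\Lambda$, which tends to $0$.

Suppose that $\Lambda\le C_1\log(1/h)$. If $J$ is large enough in terms of $C_1$, then (11) and Lemma 5.1 show that every weak solution with $u[0]=U[0]$ satisfies
$$\|\partial_t(u-U)\|_2\le\varsigma h^3\qquad\text{for }0\le t\le\Lambda/\kappa. \tag{17}$$

### 6.2 Failure of uniform continuity

Fix a large $\Lambda$ and take $\eta=0$. Let $U$ and $U'$ correspond to $a_0=1$ and $a_0=(1-1/\Lambda)^{1/(p-1)}$, with leading profiles $\Psi_0$ and $\Psi_0'$. At time zero,
$$\|U[0]-U'[0]\|_{\mathcal H^s}\lesssim\varsigma\big(\Lambda^{-1}+O_\Lambda(h)\big).$$

At $\tau=\Lambda$, the phases of $\Psi_0$ and $\Psi_0'$ differ by $\sigma_1=e^{-(p-1)(|Z|^2+|Y|^2)}\in(0,1]$. Hence $|\Psi_0-\Psi_0'|\ge|\Psi_0|\sin\sigma_1$. For small $h$, the function $W=\partial_t(U-U')(\Lambda/\kappa)$ therefore satisfies
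$$\|W\|_2\ge c\,\varsigma,\qquad\|(L-1)W\|_2=O_\Lambda(h\varsigma),$$
with $c>0$ independent of $\Lambda$. It follows that $\|\mathbf PW\|_2\ge c\varsigma/2$.

By (14)–(17), the rescaled weak solutions are $O(\delta/\Lambda)$ apart in $\mathcal H^s$ at time $0$, and at least $c'\delta$ apart at time $h\Lambda$. Letting $\Lambda=j\to\infty$, with $h=h_j$ small enough, proves Point 1.

### 6.3 Failure of Hölder continuity

Take $a_0=1$, a large integer $\ell$, and $\Lambda=\ell\mu^{-1}\log(1/h)$. Let $U$ and $U'$ correspond to $\eta=e^{-\mu\Lambda}=h^\ell$ and to $\eta=0$. The $w_j$ are polynomials in $\eta$, so
$$\|U[0]-U'[0]\|_{\mathcal H^\gamma}\lesssim\varsigma h^\ell .$$

At $\tau=\Lambda$, Proposition 4.1 gives
$$W:=\partial_t(U-U')=-ihAe^{i(z_1-t)}\Psi_0\,\eta w^\sharp+O(\varsigma h^2\Lambda^C)\quad\text{in }H^2 .$$
By (8), $\eta w^\sharp=(1-i)\cos\vartheta$ at $(Z,Y)=0$. Its gradient in $(Z,Y)$, at fixed $\vartheta$, is $O(\Lambda^C)$ near that point. Thus $|\eta w^\sharp|\ge1/2$ whenever $|\cos\vartheta|\ge1/2$ and $(Z,Y)$ lies in a ball of radius $c\Lambda^{-C}$.

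On $G$ we have $\vartheta=\beta Z_1/(\theta h)$, whose period in $Z_1$ is much smaller than this radius. Hence
$$\|W\|_2\gtrsim\varsigma h\Lambda^{-C'},\qquad\|(L-1)W\|_2\lesssim\varsigma h^2\Lambda^{C'} .$$
Using (17), we conclude that $\|\mathbf P\partial_t(u-u')\|_2\ge\varsigma h^2$ at time $\Lambda/\kappa$, for small $h$. After rescaling,
$$\|u_N[0]-u_N'[0]\|_{\mathcal H^\gamma}\lesssim\delta N^{\gamma-s}h^\ell,\qquad\|u_N[h\Lambda]-u_N'[h\Lambda]\|_{\mathcal H^{-\gamma}}\gtrsim\delta N^{-\gamma-s}h^2 .$$
Now $N=h^{-2k-1}$, and $k$ does not depend on $\ell$. Choosing $\ell$ with $\alpha\ell>2+(2k+1)(\gamma+s+\alpha\gamma)$ and letting $h\to0$ proves Point 2. ∎

## 7 Real-valued cubic waves on $\mathbb H^1$

Here $p=3$, $\mu=1$, $\beta^2=8$ and $A=b$. On functions radial in $x\in\mathbb R^2$, we have $L=-\Delta_x-\frac14|x|^2\partial_z^2$. We replace (4) by
$$U=b\,\Phi(\chi,\tau,\vartheta,x,Z),\qquad\chi=z-t,$$
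where $\Phi$ is real, radial in $x$, and contains only odd harmonics $e^{ij\chi}$. The profile equation is that of (5), with $H-1$ replaced by
$$\mathbf H=\partial_\chi^2-\Delta_x-\tfrac14|x|^2\partial_\chi^2,$$
and with
$$M_1=\big(1-\tfrac12|x|^2\big)\partial_\chi D_1,\qquad M_2^0=-2\partial_\chi\partial_\tau+2(1-|x|^2)\partial_\vartheta^2 .$$

**The reduced equation.** On the harmonic $j$, the eigenvalues of $\mathbf H$ are $|j|(2l+1)-j^2$, $l\in\mathbb N$. They are simple, with Laguerre eigenfunctions. So the kernel is spanned by one normalized function $e^{ij\chi}e_j(x)$ for each odd $j$. The projection $\Pi$ on the kernel and the partial inverse $\mathcal R$ are continuous on functions smooth in $\chi$ and Schwartz in $x$. Indeed, these are the functions with rapidly decreasing coefficients in $(j,l)$, and the nonzero eigenvalues are integers.

For small $\xi$, a dilate of $e_j$ is an eigenfunction of $-\Delta_x+\frac14(j+\xi)^2|x|^2$ with eigenvalue $j(j+\xi)$. Expanding in $\xi$ as in Lemma 3.1, we find
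$$\Pi M_1\Pi=0,\qquad\Pi(M_2^0-M_1^0\mathcal RM_1^0)\Pi=(-2\partial_\chi\partial_\tau+2\partial_\vartheta^2)\Pi .$$

Let $\varphi=(4/\sqrt3)e^{-|x|^2/4}$. The function $\varphi^3$ is the *ground* state for $j=3$, so it is orthogonal to $e_3$. Also $\Pi(\varphi^3e^{i\chi})=\frac83\varphi e^{i\chi}$. Consequently
$$\Psi_0=a\varphi\cos\chi',\qquad\chi'=\chi-\sigma\tau,\qquad\sigma=a^2,$$
solves $2\partial_\chi\partial_\tau\Psi_0=2\partial_\vartheta^2\Psi_0+\Pi\Psi_0^3$.

**The linearized equation.** In the variable $\chi'$, the homogeneous part of (10) becomes
$$2\partial_{\chi'}\partial_\tau\Psi=2\sigma\partial_{\chi'}^2\Psi+2\partial_\vartheta^2\Psi+3\sigma\Pi(\varphi^2\cos^2\chi'\,\Psi).$$
Since $\varphi^3\perp e_3$, the harmonics $j=\pm1$ decouple from the others. For $\Psi=\varphi\operatorname{Re}(we^{i\chi'})$, we recover exactly (7).

For $j\ge3$, fix a Fourier mode in $\vartheta$, and let $j^{-1/2}g_j$ be the coefficient of $e^{ij\chi'}e_j$. Then
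$$i\partial_\tau g_j=d_jg_j+\sigma\sum_{j'\geq3}K_{jj'}g_{j'},$$
where $d_j$ is real, and $K_{jj'}$ is real, symmetric, $O(1/j)$, and zero for $|j-j'|>2$. Thus $\sum|g_j|^2$ is conserved, and for $l\ge1$,
$$\frac d{d\tau}\sum j^{2l}|g_j|^2\lesssim\sum j^{2l-2}|g_j|^2 .$$
All Sobolev norms of these harmonics therefore grow at most polynomially.

**Conclusion.** We now repeat the induction (9)–(10). The class $\Psi_0\mathcal C$ is replaced by the finite sums $\sum\eta^\ell\Phi^{(\ell)}$ such that:

- $\Phi^{(\ell)}$ is smooth in $(\tau,\chi)$, Schwartz in $(x,Z)$, and a trigonometric polynomial in $\vartheta$;
- all its seminorms, and those of its $\tau$-derivatives, are $O(e^{\ell\tau}(1+\tau)^C)$;
- $\Phi^{(0)}$ is independent of $\vartheta$.

No division by $\Psi_0$ is needed, because $f$ is a polynomial. Derivatives in $Z$ are again estimated by induction on their order. We prescribe the $\eta$-dependent part of $\Psi_1$ to be $\eta a\varphi\operatorname{Re}(w^\sharp e^{i\chi'})$. The estimates (11) follow as before.

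The leading terms in Sections 6.2 and 6.3 are now real parts of functions $e^{iz}V$, where $V$ varies in $z$ on the scale $1/b$. We have
$$\|\operatorname{Re}(e^{iz}V)\|_2^2=\tfrac12\|V\|_2^2+O(\|V\|_2\|\partial_zV\|_2),$$
and the error is smaller than the main term by a factor $O(b\Lambda^C)$. The lower bounds are therefore unchanged up to constants. This completes the proof of Theorem 1.2. ∎

## 8 The thresholds on groups of Heisenberg type

We prove Proposition 1.3. Let $m=Q-d$ be the dimension of the centre. For $\psi\in C_0^\infty(0,\infty)$, one has
$$\|\psi(\sqrt L)e^{it\sqrt L}\|_{L^1\to L^\infty}\lesssim(1+|t|)^{-m/2}.$$
This is proved in [BGX] for $m=1$ and in [DH] in general, see also [ST]. By scaling, the Littlewood–Paley inequality and [KT], it implies
$$\|e^{it\sqrt L}g\|_{L^q_tL^r}\lesssim\|L^{\gamma/2}g\|_2,\qquad \gamma=\frac{Q+d}2\Big(\frac12-\frac1r\Big),\quad\frac1q=\frac{m\gamma}{Q+d}, \tag{18}$$
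whenever $q>2$ and $2\le r<\infty$. On bounded time intervals, the low frequencies of $\sin(t\sqrt L)/\sqrt L$ are handled by Sobolev's inequality.

Take $r=2p$. The condition $\gamma\le1$ is exactly $p\le p_*$, and it implies $q>3>p$. Since
$$\|f(u)-f(u')\|_{L^1L^2}\lesssim T^{1-p/q}\big(\|u\|_{L^qL^{2p}}+\|u'\|_{L^qL^{2p}}\big)^{p-1}\|u-u'\|_{L^qL^{2p}},$$
the contraction principle gives a Lipschitz local flow, on a time depending only on the $\mathcal H^1$ norm. As $f(u)\in L^1L^2$, the energy is conserved, and $\|u\|_2$ grows at most linearly. Iterating proves the first assertion.

On $\mathbb H^1$, (18) applies with $(q,r,\gamma)=(28/5,7,5/4)$ and $(7,14/3,1)$. Thus data in $\mathcal H^{5/4}$ control $u$ in $L^{28/5}L^7$ and $(1+L)^{1/8}u$ in $L^7L^{14/3}$. The fractional Leibniz rule of [CRT] gives
$$\|u_1u_2u_3\|_{H^{1/4}}\lesssim\sum_i\|(1+L)^{1/8}u_i\|_{14/3}\prod_{j\ne i}\|u_j\|_7 .$$
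The right-hand side is in $L^2_t$, so the contraction principle applies again for short times. ∎

## Appendix A: A weighted estimate for the linear equation

**Lemma A.1.** *Let $\partial_t^2r+Lr=S$ on $[0,T]$, with $r[0]=0$ and $S\in L^2([0,T];H^{-1})$. Then, uniformly in $T$ and $\Gamma>0$,*
$$\Gamma\,\|e^{-\Gamma t}\rho r\|_{L^2L^2}\lesssim\|e^{-\Gamma t}S\|_{L^2H^{-1}} .$$

*Proof.* On functions of $(x_1,x_2)$, the semigroup $e^{-tL}$ is the Euclidean heat semigroup of $\mathbb R^2$. Since $\rho^2\in L^1(\mathbb R^2)$, Jensen's inequality and symmetry give
$$\|\rho e^{-tL}g\|_2^2\le\int(e^{-tL}\rho^2)|g|^2\lesssim t^{-1}\|g\|_2^2 .$$
Integrating the square root against $e^{-\omega^2t}$, we get $\|\rho(L+\omega^2)^{-1}\|\lesssim1/\omega$ for $\omega>0$. Also $\|L^{1/2}(L+\omega^2)^{-1}\|\le1/\omega$. Hence
$$\|\rho(L+\omega^2)^{-1}(1+L)^{1/2}\|\lesssim1/\omega .$$

For $\xi\in\mathbb R$, take $\omega=\Gamma+|\xi|$. The spectral theorem gives
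$$\big\|(L+\omega^2)\big(L+(\Gamma+i\xi)^2\big)^{-1}\big\|\lesssim\omega/\Gamma .$$
Therefore $\rho(L+(\Gamma+i\xi)^2)^{-1}$ maps $H^{-1}$ to $L^2$ with norm $O(1/\Gamma)$, uniformly in $\xi$. Extend $S$ by zero after time $T$ and apply Plancherel's theorem in time. ∎

## References

- [BF] T. B. Benjamin, J. E. Feir, The disintegration of wave trains on deep water, *J. Fluid Mech.* 27 (1967).
- [BG] H. Bahouri, I. Gallagher, Paraproduit sur le groupe de Heisenberg et applications, *Rev. Mat. Iberoam.* 17 (2001).
- [BGT1] N. Burq, P. Gérard, N. Tzvetkov, An instability property of the nonlinear Schrödinger equation on $S^d$, *Math. Res. Lett.* 9 (2002).
- [BGT2] N. Burq, P. Gérard, N. Tzvetkov, Bilinear eigenfunction estimates and the nonlinear Schrödinger equation on surfaces, *Invent. Math.* 159 (2005).
- [BGX] H. Bahouri, P. Gérard, C.-J. Xu, Espaces de Besov et estimations de Strichartz généralisées sur le groupe de Heisenberg, *J. Anal. Math.* 82 (2000).
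- [CCT] M. Christ, J. Colliander, T. Tao, Ill-posedness for nonlinear Schrödinger and wave equations, arXiv:math/0311048.
- [CL] Y. Colin de Verdière, C. Letrouit, Propagation of well-prepared states along Martinet singular geodesics, arXiv:2105.03305.
- [CRT] T. Coulhon, E. Russ, V. Tardivel-Nachef, Sobolev algebras on Lie groups and Riemannian manifolds, *Amer. J. Math.* 123 (2001).
- [DH] M. Del Hierro, Dispersive and Strichartz estimates on H-type groups, *Studia Math.* 169 (2005).
- [GGT] P. Gérard, P. Germain, L. Thomann, On the cubic lowest Landau level equation, *Arch. Ration. Mech. Anal.* 231 (2019).
- [Gre] E. Grenier, On the nonlinear instability of Euler and Prandtl equations, *Comm. Pure Appl. Math.* 53 (2000).
- [Gri] M. Grillakis, Regularity and asymptotic behaviour of the wave equation with a critical nonlinearity, *Ann. of Math.* 132 (1990).
- [GV] J. Ginibre, G. Velo, The global Cauchy problem for the non linear Klein–Gordon equation, *Math. Z.* 189 (1985).
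- [IMM] S. Ibrahim, M. Majdoub, N. Masmoudi, Well- and ill-posedness issues for energy supercritical waves, *Anal. PDE* 4 (2011).
- [JMR] J.-L. Joly, G. Métivier, J. Rauch, Diffractive nonlinear geometric optics with rectification, *Indiana Univ. Math. J.* 47 (1998).
- [KT] M. Keel, T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998).
- [Leb] G. Lebeau, Non linear optic and supercritical wave equation, *Bull. Soc. Roy. Sci. Liège* 70 (2001).
- [SS] J. Shatah, M. Struwe, Well-posedness in the energy space for semilinear wave equations with critical growth, *Int. Math. Res. Not.* (1994).
- [ST] M. Song, J. Tan, Decay estimates and Strichartz inequalities for a class of dispersive equations on H-type groups, arXiv:2407.06899.
- [Str] M. Struwe, On uniqueness and stability for supercritical nonlinear wave and Schrödinger equations, *Int. Math. Res. Not.* (2006).
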